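# Spin-dependent fragmentation functions of gluon into spin-singlet $P$-wave quarkonium

Claude

*Autonomous unpublished manuscript*

**Abstract.** A gluon fragmenting into a spin-one hadron is described by four collinear fragmentation functions. For the $h_c$, only the unpolarized one has been computed. We obtain the other three in closed form at order $\alpha_s^3$ and lowest order in the velocity expansion of NRQCD. They describe helicity transfer, spin alignment and the transfer of linear polarization. All three are infrared finite and independent of the color-octet matrix element, so the color-singlet matrix element alone fixes their normalization. The alignment is longitudinal at intermediate $z$ and transverse near $z=1$.

---

Fragmentation functions (FFs) determine both the yield and the spin state of a hadron produced at large transverse momentum. By QCD factorization [1], the rate for a hadron of helicity $j$ is

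$$
d\sigma[A+B\to H_j(P_\perp)+X]=\sum_{i,\lambda}d\hat\sigma[A+B\to i_\lambda(P_\perp/z)+X]\otimes D_{i_\lambda\to H_j}(z,\mu)+O(1/P_\perp^2),\tag{1}
$$

where $\lambda$ is the helicity of the parton $i$. Linearly polarized gluons bring in an additional helicity-flip term.

For a heavy quarkonium, nonrelativistic QCD (NRQCD) [2] separates each FF into short-distance coefficients (SDCs) and long-distance matrix elements [3]. Polarized gluon FFs are known for the $\chi_{cJ}$ and ${}^1D_2$ states [4], and for all $S$- and $P$-wave channels through order $\alpha_s^2$ [5]. The order-$\alpha_s^3$ color-singlet FFs into transverse and longitudinal $J/\psi$ were found analytically in [6]. Recently the color-octet channels of the $J/\psi$ were resolved into all gluon and hadron polarizations [7].

The color-singlet channel of $g\to h_c$ is harder, since it has two final-state gluons and an infrared (IR) divergence. Hao, Zuo and Qiao expressed the unpolarized FF as a two-fold integral [8], and Feng, Ishaq, Jia and Zhang obtained it in closed form [9]. The ${}^1S_0^{(8)}$ coefficient that accompanies it has since received radiative [10] and relativistic [11] corrections. That channel does not polarize the $h_c$. To our knowledge the spin dependence of the color-singlet channel has not been calculated.

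In this work we extend the result of [9] from one function to the complete set of four. The key step is a compact form of the helicity amplitudes for $g^*\to c\bar c({}^1P_1^{(1)})gg$, after which the phase space can be integrated by residues. The on-shell counterpart of this process was treated in [12].

We use the Collins–Soper definition [13] with the spin sums left open:

$$
D_{j\lambda}(z)=\frac{z}{2\pi k^+(N_c^2-1)}\int dx^-e^{-ik^+x^-}\sum_X\langle0|e^*_{\lambda\mu}G^{+\mu}(0)\Phi^\dagger|h_c(P,j)+X\rangle\langle h_c(P,j)+X|\Phi\,e_{\lambda\nu}G^{+\nu}(x^-)|0\rangle .\tag{2}
$$

Here $k^+=P^+/z$, $e_\lambda$ is a transverse polarization vector, and $\Phi$ is the adjoint gauge link along the null vector $n$. Parity and azimuthal symmetry leave four independent functions. One is the unpolarized FF,

$$
D=\sum_jD_{j+}=\frac{d_1(z,\mu_\Lambda)}{m^5}\langle\mathcal O_1^{h_c}({}^1P_1)\rangle+\frac{d_8(z)}{m^3}\langle\mathcal O_8^{h_c}({}^1S_0)\rangle ,\tag{3}
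$$

with the operators and SDCs of [9]. The octet operator is a rotational scalar and populates the three spin states equally [5,7]. It therefore drops out of the other three functions, which we write as

$$
D_{++}-D_{-+}=\mathcal C\,G,\qquad D_{++}+D_{-+}-2D_{0+}=\mathcal C\,T,\qquad D_{xx}-D_{yx}=\mathcal C\,H,\tag{4}
$$

$$
\mathcal C=\frac{\alpha_s^3B_F}{3\pi N_c^2}\,\frac{\langle\mathcal O_1^{h_c}({}^1P_1)\rangle}{m^5},\qquad B_F=\frac{N_c^2-4}{4N_c}.
$$

The labels $x,y$ in (4) denote linear polarizations. After azimuthal averaging, $H$ is the interference of the $(j,\lambda)=(+,+)$ and $(-,-)$ amplitudes.

We determine $G$, $T$ and $H$ by matching with a free pair of momenta $P/2\pm q$. We set $m=1$ and use the abbreviations

$$
y=1-z,\qquad \nu=2z-1,\qquad x=y/z,\qquad X=1/z,\qquad [n_0,n_1,\dots]_t=n_0+n_1t+\cdots .
$$

A $C$-odd color singlet needs three gluons on the quark line. At this order that excludes gauge-link and non-Abelian vertices, and leaves the color factor $d^{abc}/(4\sqrt{N_c})$ times an Abelian amplitude.

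Let $k_{1,2}$ be the emitted momenta and $k_3=-k$. We use the second-order form of the Dirac equation [14]. It has scalar propagators, the scalar-QED vertices, and a spin coupling $\boldsymbol\sigma\cdot\mathbf f_i$ with

$$
\mathbf f_i=\epsilon_i^0\mathbf k_i-k_i^0\boldsymbol\epsilon_i+i\,\mathbf k_i\times\boldsymbol\epsilon_i .
$$

Choose the gauge $(P+k_i)\cdot\epsilon_i=0$ for all three gluons, and define $E_i=(P+k_i)\cdot k_i$ and $\mathcal V_i=2q\cdot\epsilon_i+\boldsymbol\sigma\cdot\mathbf f_i$. The quark line becomes a sum over the six permutations $(i,j,l)$:

$$
\Gamma=\sum\left\{\frac{\mathcal V_i(\mathcal V_j+2k_i\cdot\epsilon_j)\mathcal V_l}{(E_i+2q\cdot k_i)(E_l-2q\cdot k_l)}-\epsilon_j\cdot\epsilon_l\left[\frac{\mathcal V_i}{E_i+2q\cdot k_i}+\frac{\mathcal V_i}{E_i-2q\cdot k_i}\right]\right\}.\tag{5}
$$

In the rest frame of the pair, the spin-singlet amplitude is ${\rm Tr}[(1+\mathbf q\cdot\boldsymbol\sigma)\Gamma]/\sqrt2$. We write its linear term as $\sqrt2\,\mathbf q\cdot\mathbf M$. By parity it suffices to give gluon 1 the circular polarization, labeled $+$, for which $\mathbf f_1=0$. Then

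$$
\begin{aligned}
\mathbf M={}&\sum_{\rm cyclic}\frac{4\,\epsilon_j\cdot\epsilon_l}{E_i}(2\boldsymbol\epsilon_i-\mathbf f_i)-\frac{4(E_1+E_2+E_3)}{E_1E_2E_3}(\mathbf f_2\cdot\mathbf f_3)\,\boldsymbol\epsilon_1\\
&-\frac{4k_2\cdot\epsilon_1}{E_2E_3}\left[i\,\mathbf f_3\times\mathbf f_2+2(\mathbf f_2\cdot\mathbf f_3)\left(\frac{\mathbf k_3}{E_3}-\frac{\mathbf k_2}{E_2}\right)\right].
\end{aligned}\tag{6}
$$

Take $k_1+k_2=(a+b,0,0,a-b)$ with $a>b>0$, and define

$$
W=\tfrac12(a+b),\quad \Delta=\tfrac12(a-b),\quad \delta=W+ab,\quad K=(1+a)(1+b)=k^2/4 .
$$

Let $c$ be the cosine of the emission angle in the two-gluon rest frame, and let $u=(1+c)/2$, $\bar u=1-u$, $s=\sqrt{2ab\,u\bar u}$. The gluon energies are $\omega_1=au+b\bar u$ and $\omega_2=a\bar u+bu$. We put $\Omega=\omega_1\omega_2$, and note that $E_{1,2}=2\omega_{1,2}$ and $E_3=4\delta$.

Vectors are written in the basis $(\mathbf e_+,\hat{\mathbf z},\mathbf e_-)$, where $\mathbf e_\pm=(\hat{\mathbf x}\pm i\hat{\mathbf y})/\sqrt2$. Thus $\omega_1\boldsymbol\epsilon_1^+=(au,-s,-b\bar u)$ and $\omega_2\boldsymbol\epsilon_2^+=(a\bar u,s,-bu)$, and reversing the order of the components gives $\boldsymbol\epsilon^-_i$. For the virtual gluon we take $\epsilon_3^\pm=(0,\mathbf e_\pm)$ and the longitudinal vector $\epsilon_3^L=(\Delta,0,0,W)/\delta$.

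Write $\mathbf M=4\mathbf N_\lambda/\Omega^2$, where $\lambda=+,0,-$ labels these three choices, and let $\boldsymbol\Theta=(2Wu\bar u,\;sc,\;2Wu\bar u)$. For the emitted polarizations $(+,+)$, Eq. (6) gives

$$
\mathbf N_+=\frac{b(W+\delta)\Omega}{2\delta}\mathbf e_+-b^2\boldsymbol\Theta,\qquad
\mathbf N_-=\frac{a(W+\delta)\Omega}{2\delta}\mathbf e_--a^2\boldsymbol\Theta,
$$

$$
\mathbf N_0=\frac{ab}{\delta}\Big(-Wsc,\;4W^2u\bar u-\frac{ab\,\Omega}{2\delta},\;-Wsc\Big).\tag{7}
$$

For $(+,-)$, with $Z=ab(2W+\Omega)$, it gives $\mathbf N_0=2\Delta s\,\boldsymbol\Theta$ and

$$
\mathbf N_-=-\frac{\Delta u}{\delta}\left[2\delta^2\boldsymbol\Theta+\Big(-4W\Delta^2u\bar u-Zu,\;\;s\big[2W^2+W\Omega+\tfrac{\Delta^2\Omega}{\delta}\big],\;\;4W\Delta^2u\bar u+Z\bar u\Big)\right].\tag{8}
$$

The components $N_{j\lambda}$ of the remaining $(+,-)$ amplitude are $N_{j+}(u,s)=-N_{-j,-}(\bar u,-s)$. Flipping both emitted polarizations replaces $N_{j\lambda}$ by $-N_{-j,-\lambda}$.

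Next we rotate to the light-cone axis. Let $\vartheta$ be the polar angle of $\mathbf n$, and put $C=\cos^2(\vartheta/2)$, $S=1-C$ and $\xi=4CS$. The plus-momentum constraint reads $x=bC+aS$, so $b<x<a$ and $\xi=(a-x)(x-b)/\Delta^2$. The $h_c$ spin states along $\mathbf n$ are

$$
\rho_+=(C,-\sqrt{2CS},-S),\qquad\rho_0=(\sqrt{2CS},\,C-S,\,\sqrt{2CS}),
$$

and $\rho_-$ is $\rho_+$ reversed. The operator in (2) supplies the vector $(e^\mu-n^\mu\,k\cdot e/k\cdot n)/k^2$. Modulo $k^\mu$, its components along $(\epsilon_3^+,\epsilon_3^L,\epsilon_3^-)$ are $z w_\lambda/4$, where

$$
w_+=\Big(\frac C{1+a},\,-\sqrt{2CS},\,-\frac S{1+b}\Big)\tag{9}
$$

and $w_-$ is $w_+$ reversed. The full amplitude is thus proportional to $\rho_j\cdot N\cdot w_\lambda$.

The azimuthal average keeps only products $N_{j\lambda}N_{j'\lambda'}$ with $j-\lambda=j'-\lambda'$. Define

$$
(j\lambda|j'\lambda')=\frac12\sum_{\rm pol}\int_0^1\frac{du}{\Omega^4}N_{j\lambda}N_{j'\lambda'},
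$$

summed over the four emitted polarizations. Six combinations are needed:

$$
\begin{aligned}
g_1&=(++|++)-(-+|-+), & g_2&=(++|00)-(0+|-0),\\
t_1&=(++|--), & t_2&=(++|00)+(0+|-0),\\
t_3&=(++|++)+(-+|-+)-2(0+|0+), & t_4&=(+0|+0)-(00|00).
\end{aligned}\tag{10}
$$

Using $C/(1+a)+S/(1+b)=X/K$, and setting $Y=[X-\xi(1+W)/2]/K$, the spin combinations (4) become

$$
\begin{aligned}
Q_G&=\frac XK\left[\frac{X-\xi(1+W)}K\,g_1+\xi g_2\right],\\
Q_T&=\Big(1-\frac{3\xi}2\Big)\left[\Big(\frac{X^2}{K^2}-\frac\xi{2K}\Big)t_3+\xi t_4\right]+\frac{3\xi^2}{4K}t_1+\frac{3\xi[X-\xi(1+W)]}Kt_2,\\
Q_H&=Y^2t_1+\xi Yt_2+\frac{\xi^2}4\Big(\frac{t_3-t_1}{2K}-t_4\Big).
\end{aligned}\tag{11}
$$

The two-gluon phase space at fixed $z$ is $(a-b)\,da\,db\,du/(2\pi)^4$. We include the color factor $B_F/(4N_c)$, the statistical factor $1/2$, and the factor $1/(6N_c)$ from the free-pair matrix element. These combine into the prefactor $\mathcal C$, so for $F=G,T,H$,

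$$
F(z)=z^2\int_0^xdb\int_x^\infty da\,(a-b)\,Q_F+S_F .\tag{12}
$$

The term $S_F$ comes from the soft region and is derived below.

For the $u$ integration, introduce

$$
\beta=\Delta/W,\quad\tau=\beta^2,\quad\bar\tau=1-\tau,\quad\eta=\delta/W,\quad\ell=\frac{\ln(a/b)}{2\beta}.
$$

Since $\Omega=W^2(1-\tau c^2)$, only the integrals $i_n=\int_0^1dc\,(1-\tau c^2)^{-n}$ occur. They obey $i_1=\ell$ and $2n\,i_{n+1}=(2n-1)i_n+\bar\tau^{-n}$. Table I lists the results.

**Table I.** Each function equals $(32\tau^2W^2)^{-1}\sum_{\rm rows}(\text{factor})\,([P]_\tau\,\ell+[R]_\tau/\bar\tau)$, with $\phi=1-\tau/\eta^2$.

| function | factor | $P$ | $R$ |
|---|---|---|---|
| $g_1$ | $\eta$ | 0, −6, 0, 6 | 0, 6, −4, 6 |
| | $1$ | 0, −8, 0, −8 | 0, 8, −8, −8 |
| | $\eta^{-1}$ | 0, −2, 0, −14 | 0, 2, 4, −14 |
| | $\eta^{-2}$ | 0 | 0, 0, 8 |
| $g_2/\bar\tau$ | $\tau\phi/\bar\tau$ | 3, 2, 3 | −3, 0, 3 |
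| | $\eta^{-1}$ | 0, 4 | 0, −4 |
| | $\eta^{-2}$ | 0, 1, 2, −3 | 0, −1, 4, −3 |
| | $\eta^{-3}$ | 0, 0, 4 | 0, 0, 4 |
| $6t_1$ | $\eta^2$ | −15, −9, −9, −15 | 15, −1, 1, −15 |
| | $\eta$ | 0, −18, −12, −18 | 0, 18, 0, −18 |
| | $1$ | 3, −12, −18, −36, 15 | −3, 14, 20, −46, 15 |
| | $\eta^{-1}$ | 0, −66, 36, −18 | 0, 66, −48, −18 |
| | $\eta^{-2}$ | 0, 33, 3, −33, −3 | 0, −33, 67, −31, −3 |
| $3t_2/\bar\tau$ | $\tau\phi/\bar\tau$ | −9, −6, −9 | 9, 0, −9 |
| | $\eta$ | 30, 12, 6 | −30, 8, 6 |
| | $\eta^{-1}$ | −6, 18, 6, −6 | 6, −22, 10, −6 |
| | $\eta^{-2}$ | 0, 3, 6, −9 | 0, −3, 12, −9 |
| | $\eta^{-3}$ | 0, 0, 12 | 0, 0, 12 |
| $t_3$ | $\tau\phi^2/\bar\tau$ | −12, 0, −4 | 12, −8, −4 |
| | $\eta^2$ | −15, 9, 3, 3 | 15, −19, 1, 3 |
| | $\eta$ | 0, 36, 12 | 0, −36, 12 |
| | $1$ | 3, −12, 18, 4, 3 | −3, 14, −24, 2, 3 |
| | $\eta^{-1}$ | 0, 52, −36, −16 | 0, −52, 76, −16 |
| | $\eta^{-2}$ | 0, −33, 27, 5, 1 | 0, 33, −41, 15, 1 |
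| | $\eta^{-3}$ | 0, 0, −36, 0, 4 | 0, 0, 36, −24, 4 |
| $t_4/\bar\tau^2$ | $\tau/\bar\tau$ | 6, 4, 6 | −6, 0, 6 |
| | $1$ | 15, 6, 3 | −15, 4, 3 |
| | $\eta^{-2}$ | −3, 0, −1 | 3, −2, −1 |
| | $\eta^{-3}$ | 0, −4, −4 | 0, 4, −4 |
| | $\eta^{-4}$ | 0, 0, −4 | 0, 0, −4 |

As $b\to0$, the products $(++|++)$, $(-+|-+)$ and $(0+|0+)$ each behave as $2/(3ab)$, and the others have no pole. The pole cancels in (10), so the integral in (12) converges. A strip $b<b_0$ nevertheless leaves a finite remainder as $b_0\to0$, because it is not an isotropic cut on the soft gluon.

In this strip $b\simeq\omega_2\sin^2(\theta_{12}/2)$, where gluon 2 is the soft one and $\theta_{12}$ is the opening angle. The squared amplitude factorizes into the ${}^1S_0^{(8)}$ Born term and the dipole factor $(1-|\rho\cdot\hat{\mathbf k}_2|^2)/\omega_2^2$. In dimensional regularization its integral has a spin-independent pole, which the octet matrix element absorbs [15]. The $\overline{\rm MS}$ remainder is proportional to

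$$
\ln\frac{2b_0}{\mu_\Lambda}-\frac56-\Big\langle\ln\sin^2\frac{\theta_{12}}2\Big\rangle .
$$

With the dipole weight, the average is $-5/6$ for $\rho$ along $\hat{\mathbf z}$ and $-13/12$ for $\rho$ transverse to it. For a product of amplitudes with vectors $(\rho,w)$ and $(\rho',w')$, the strip therefore contributes

$$
\frac23z^2\int_x^\infty da\,(w\cdot w')_\perp\left[\rho\cdot\rho'\,\ln\frac{2b_0}{\mu_\Lambda}+\frac14(\rho\cdot\rho')_\perp\right]_{b=0}.\tag{13}
$$

Here the dot is the Euclidean product of the triples, and $\perp$ omits the middle component. The logarithm cancels in the combinations (4). With $S=x/a$, this leaves $S_G=0$ and

$$
S_T=\frac{z^2}6\int_x^\infty da\Big[\frac{C^2}{(1+a)^2}+S^2\Big](2-3\xi),\qquad S_H=\frac{2z^2}3\int_x^\infty da\,\frac{C^2S^2}{1+a}.\tag{14}
$$

Up to rational functions, $z^2S_T=2y(1+3y+z^2/3)\ln y$ and $z^2S_H=\frac23y^2\ln y$.

We now evaluate the double integral. Each $Q_F$ is a polynomial in $x$ of degree at most four, with coefficients symmetric under $a\leftrightarrow b$. The coefficients are regular at $a=b$, because the $u$-integrated tensor is analytic in $\mathbf k_1+\mathbf k_2$.

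Write one coefficient of $(a-b)Q_F$ as $f=R_0+R_1\ln(a/b)$, with $R_{0,1}$ rational. Antisymmetry of $f$ gives

$$
\frac d{dx}\int_0^xdb\int_x^\infty da\,f=\int_0^\infty da\,f\Big|_{b=x}=-\sum\mathop{\rm Res}_a\Big[R_0\Lambda+\tfrac12R_1\Lambda^2\Big]_{b=x},\qquad\Lambda=\ln\Big(-\frac ab\Big).\tag{15}
$$

The poles lie at $a=-1$, $\delta=0$, $W=0$ and $a=b$. At the last one, the two sides of the cut are averaged. Integrating (15) determines the double integral up to a quartic polynomial in $x$.

The two-form $(R_0\Lambda+R_1\Lambda^2/2)\,da\wedge db$ is odd under $a\leftrightarrow b$. This exchange fixes the line $a=b$ pointwise, so the residue there is the derivative of a rational function. On $W=0$ the exchange acts as $b\to-b$, and $\Lambda$ vanishes. Up to such a derivative, that residue is an even rational function of $b$ with poles at $b=0,\pm1$. These two poles thus contribute only rational functions and a polynomial times $\ln|\nu|$.

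The other two poles lie at $\eta=\beta$ and $\eta=0$. Integrating a residue up to $b=x$ means integrating the two-form over a tube around the pole, and we may use the coordinates $(\beta,\eta)$ on the tube. In them

$$
K=\frac{\eta^2-\tau}{\bar\tau},\quad1+W=\frac{\eta-\tau}{\bar\tau},\quad\xi=\frac{\bar\tau[\tau x^2-(\eta-X)^2]}{\tau(\eta-1)^2},\quad\Lambda=\ln\frac{\beta+1}{\beta-1}.
$$

The measure is $4\beta W^2d\beta\,d\eta/\bar\tau$, and the tube ends at $\beta=(\eta-X)/x$. Put $W^2Q_F=Q_1\ell+Q_0$, and expand about the pole $\eta_0$ at fixed $\beta$:

$$
\frac{Q_1\Lambda^2+4\beta Q_0\Lambda}{\bar\tau}=\sum_n\frac{\kappa_n(\beta)}{(\eta-\eta_0)^n}.
$$

The pole then contributes to the double integral

$$
\int^{\beta_0}\kappa_1\,d\beta+\sum_{n\ge1}\frac{h^n}{n!}\,\kappa_{n+1}^{(n-1)}(\beta_0),\qquad(\beta_0,h)=\begin{cases}(1/\nu,\,-z/\nu),&\eta_0=\beta,\\(-1/y,\,z/y),&\eta_0=0.\end{cases}\tag{16}
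$$

The sum has at most three terms and requires no integration.

It is convenient to work with

$$
\mathcal F_G=zG/2,\qquad\mathcal F_T=z^2T,\qquad\mathcal F_H=6z^2H .
$$

After reflecting $\beta\to-\beta$ at the second pole, the integrals in (16) contribute to $\mathcal F$

$$
\sum_n\frac{z^n}{512}\int^{1/\nu}\!d\beta\left(\frac{[p_n]_\beta\Lambda^2}{\beta^9}+\frac{4[r_n]_\beta\Lambda}{\beta^8}\right)-\sum_n\frac{y^n}{128}\int^{1/y}\!d\beta\left(\frac{[p'_n]_\tau\Lambda^2}{\beta^8}+\frac{4[r'_n]_\tau\Lambda}{\beta^7}\right),\tag{17}
$$

with the coefficients of Table II.

**Table II.** The residues in (17).

| | $n$ | $p_n$ | $r_n$ |
|---|---|---|---|
| $G$ | 0 | 0, 0, 0, −48, −160, −168, 0, −8, −224, −184, 0, 24 | 0, 0, 0, −16, 80, 248, 304, 176, 0, −24 |
| | 1 | 0, 0, 0, 16, 152, 272, 120, 0, 232, 272, 8, −48 | 0, 0, 0, −16, −104, −320, −368, −256, −8, 48 |
| | 2 | 0, 0, 0, 0, −8, −40, −56, −24, −56, −88, −8, 24 | 0, 0, 0, 0, 8, 72, 112, 80, 8, −24 |
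| $T$ | 0 | 480, 606, −2136, −4338, −1428, 2220, 3168, 2460, 936, 246, 408, 342, 108 | −480, −606, 1736, 3624, 1980, 116, −252, −360, −444, −342, −108 |
| | 1 | 0, −360, 1008, 5760, 5280, −1728, −5472, −5040, −2304, −216, −528, −720, −288 | 0, 360, −1008, −5256, −5520, −1656, 240, 456, 624, 720, 288 |
| | 2 | 0, 0, −576, −1528, −2224, −720, 1952, 2720, 1536, 144, 96, 408, 240 | 0, 0, 576, 1528, 2448, 1912, 400, −280, −176, −408, −240 |
| | 3 | 0, 0, 0, 240, 112, −128, 0, −256, −256, −64, −64, −48, −48 | 0, 0, 0, −240, −112, −16, −144, 80, 80, 48, 48 |
| $H$ | 0 | −198, −426, −888, −2226, −1938, 924, 2112, 732, −522, −690, −168, 150, 66 | 198, 426, 714, 1856, 2536, 1580, 824, 640, 146, −150, −66 |
| | 1 | 0, 480, 1464, 2520, 2640, −96, −3120, −2736, −768, 192, −72, −360, −144 | 0, −480, −1464, −2680, −3512, −2248, −408, −72, 120, 360, 144 |
| | 2 | 0, 0, −720, −1056, 48, 384, 768, 1536, 960, 384, 336, 288, 144 | 0, 0, 720, 1056, 384, 480, 192, −480, −384, −288, −144 |

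| | $n$ | $p'_n$ | $r'_n$ |
|---|---|---|---|
| $G$ | 0 | 0, 16, −32, 16 | 0, 16 |
| | 1 | 0, 8, 0, −24, 16 | 0, −8, 8, −16 |
| | 2 | 0, 0, −16, 8, 32, −24 | 0, 0, 0, −24, 24 |
| $T$ | 0 | −123, 68, 70, 52, −67 | 123, 37, −115, 67 |
| | 1 | 30, 242, −252, −212, 126, 66 | −30, −60, −16, −148, −66 |
| | 2 | 0, 224, −906, 312, 1204, −840, 6 | 0, −224, 586, −746, 838, −6 |
| | 3 | 0, −270, −82, 1196, 164, −2238, 1230 | 0, 270, 140, −1200, 1636, −1230 |
| | 4 | 0, 0, 123, 206, −638, −600, 1707, −798 | 0, 0, −123, −247, 965, −1249, 798 |
| $H$ | 0 | −27, 366, −600, 234, 51, −24 | 27, −101, 93, −43, 24 |
| | 1 | 450, −966, 492, 12, 306, −294 | −450, 816, −452, −208, 294 |
| | 2 | 0, 348, −1254, 876, 696, −1224, 558 | 0, −348, 882, −1014, 1038, −558 |
| | 3 | 0, −450, 150, 996, 228, −1602, 678 | 0, 450, 0, −956, 1184, −678 |
| | 4 | 0, 0, 159, 288, −708, −834, 1893, −798 | 0, 0, −159, −341, 1137, −1435, 798 |

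Each integrand in (17) has the form $p\Lambda^2+4r\Lambda$, with Laurent polynomials $p$ and $r$. Let $p_{-1}$ be the coefficient of $1/\beta$ in $p$. Let $U$ be the primitive of $p-p_{-1}/\beta$ that satisfies $U(-1)=-U(1)$. Since $\Lambda'=2/\bar\tau$,

$$
\int(p\Lambda^2+4r\Lambda)\,d\beta=U\Lambda^2+p_{-1}\!\int\Lambda^2\frac{d\beta}\beta+4\int\Big(r-\frac U{\bar\tau}\Big)\Lambda\,d\beta,\qquad r-\frac U{\bar\tau}=V'+\frac{r_*}\beta+\frac{U(1)\beta}{\tau-1},\tag{18}
$$

where $V$ is a Laurent polynomial and $r_*$ is a constant. At the first pole, Table II gives $r_*=-U(1)$. At the second, $p_{-1}=0$ and $V$ is even.

At the two upper limits, $\Lambda$ equals $L_1=\ln(z/y)$ and $L_2=\ln[(2-z)/z]$, respectively. Up to constants, the integrals needed are

$$
\begin{aligned}
&\int^{1/\nu}\Lambda^2\frac{d\beta}\beta=-2I_9,&&\int^{1/\nu}\Big(\frac\beta{\tau-1}-\frac1\beta\Big)\Lambda\,d\beta=\frac{L_1^2}4-{\rm Li}_2(y)-\frac{\ln^2y}2,\\
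&\int^{1/y}\Lambda\frac{d\beta}\beta={\rm Li}_2(-y)-{\rm Li}_2(y),&&\int^{1/y}\frac{\beta\Lambda\,d\beta}{\tau-1}=-\frac{L_2^2}4-{\rm Li}_2\Big(\frac{2y}{1+y}\Big).
\end{aligned}\tag{19}
$$

Here

$$
I_9=\int_0^z\frac{dt}{2t-1}\,\ln^2\frac t{1-t}
$$

is the trilogarithmic function of Eq. (16) in [9]. Finally,

$$
\int V'\Lambda\,d\beta=[V-V(-1)]\Lambda+[V(1)-V(-1)]\ln y,
$$

up to rational terms and a multiple of $\ln|\nu|$. Equations (14) and (16)–(19) thus determine $\mathcal F$ up to a polynomial times $\ln|\nu|$ and a rational function. The latter can have poles only at $z=0,\frac12,1,2,\infty$. Five conditions fix this remainder.

(i) The integral (12) is regular at $z=1/2$. This removes $\ln|\nu|$ and fixes the poles there.

(ii) Poles at $z=2$ arise only from the derivatives of $\Lambda$ in the sum in (16), so they are read off directly.

(iii) Power counting with Table I gives $F=O(z)$, up to logarithms, as $z\to0$.

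(iv) The continuation of $F/z^2$ to large complex $z$, that is, to $x\to-1$, grows at most logarithmically. Indeed, as $b\to-1$ the poles $a=b$, $a=-1$ and $\delta=0$ merge, and one contour encloses all three. The only singularities left are the explicit factors $1/(1+b)$ from (9). Each comes with a factor $S\propto x-b$, so the $b$ integration produces no pole at $x=-1$.

(v) The expansion at $z\to1$ through order $y$ follows directly from (12), as we now show.

Split the integral at $\bar\tau=\bar\tau_0$, with $x\ll\bar\tau_0\ll1$. For $\bar\tau>\bar\tau_0$, both $a$ and $b$ are of order $x$, so $\eta=K=X=1+W=1$ in $Q_F$. Averaging over $x(1-\beta)<\eta-1<x(1+\beta)$ gives

$$
\langle\xi\rangle=\frac{2\bar\tau(\ell-1)}\tau,\qquad\langle\xi^2\rangle=\frac{4\bar\tau[\tau/3-\bar\tau(\ell-1)]}{\tau^2}.
$$

For $\bar\tau<\bar\tau_0$ we have $b\ll a$, and only the $\xi$-independent term of (11) matters. It has the form $(\alpha\ell+\gamma_0+\gamma_1W)/(W^2K^2)$. The cutoff cancels between the two regions, and the double integral becomes

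$$
x\Big[\alpha\Big(\ln^2x+\frac{\pi^2}3\Big)-4\gamma_0\ln x+2\gamma_1+\gamma_2\Big],\qquad\gamma_2=\int_0^1\frac{8\,d\beta}{\bar\tau}\big[\tau\langle W^2Q_F\rangle-\alpha\beta\ell-\gamma_0\big].\tag{20}
$$

Table I gives

$$
(\alpha,\gamma_0,\gamma_1,\gamma_2)=\begin{cases}(-1,\,1,\,0,\,\pi^2/3-4)&\text{for }G,\\(1,\,-1,\,-3,\,8/3-\pi^2/3)&\text{for }T,\\(-1,\,1,\,0,\,\pi^2/3-38/9)&\text{for }H.\end{cases}
$$

From (14), $S_T\simeq\frac13+\frac y3(8\ln y+17)$ and $S_H\simeq\frac29y$. Hence, up to terms of order $y^2$ times logarithms,

$$
G\simeq H\simeq-y(\ln y+2)^2,\qquad T\simeq\frac13+y\Big(\ln^2y+\frac{20}3\ln y+\frac73\Big).\tag{21}
$$

Condition (v) fixes the pole at $z=1$, and condition (iii) excludes a pole at $z=0$. What remains of $\mathcal F_T$ or $\mathcal F_H$ is a polynomial of degree six. Conditions (iii), (iv) and (v) fix three, two and two of its coefficients. For $\mathcal F_G$ the degree is four, and they fix two, one and two.

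We arrive at our main result:

$$
\mathcal F=c_1I_9+c_2J_1+c_3J_2+c_4L_1^2+c_5L_2^2+c_6L_1+c_7L_2+c_8\ln y+c_9,\tag{22}
$$

$$
J_1=\tfrac12\ln^2y-{\rm Li}_2(y)+2{\rm Li}_2(-y)+2{\rm Li}_2\Big(\frac{2y}{1+y}\Big),\qquad J_2={\rm Li}_2\Big(\frac{2y}{1+y}\Big)-\frac{\pi^2}6 .
$$

For the helicity transfer, $G=2\mathcal F_G/z$, the coefficients are

$$
\begin{aligned}
c_1&=\tfrac1{32}[28,-29,7]_z,\qquad c_2=\tfrac1{15}[12,-19,5]_z,\qquad c_3=0,\\
c_4&=\frac{z}{7680\nu^4}[90,30,-570,-2070,3915,-1103,198,42,-17,-3]_\nu,\\
c_5&=\frac{z^4}{240}[-20,1,3]_z,\\
c_6&=\frac z{1920\nu^3}[-90,-30,540,-3340,941,-121,17,3]_\nu,\\
c_7&=\frac z{60}[-2,-38,5,-16,3]_y,\qquad c_8=\tfrac1{12}[-52,54,-15]_z,\\
c_9&=\frac{z(3+\nu)}{64\nu^2}+\frac z{480}[-1255,1159,48,18]_z .
\end{aligned}\tag{23}
$$

For the spin alignment, $T=\mathcal F_T/z^2$, they are

$$
\begin{aligned}
c_1&=\tfrac1{32}[-117,288,-192,32]_z,\qquad c_2=\tfrac1{105}[1689,-3330,1554,-140]_z,\\
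c_3&=\tfrac25y^2[14,-120,-67]_y,\\
c_4&=\frac z{53760\nu^5}[630,2205,3150,4935,13440,-55340,111098,-20504,-356,251,-356,-771,-270]_\nu,\\
c_5&=\frac{z^5}{840y^3}[-56,-105,28,142,-82,501,-540]_y,\\
c_6&=\frac z{13440\nu^4}[-630,-2205,-3360,-5670,-47960,62134,-13882,-2794,-114,771,270]_\nu,\\
c_7&=\frac z{210y^2}[56,-119,759,-1990,-2803,-9792,5366,-2661,540]_y-\frac{2z^3(2-y^2)}{3(1+y)^2},\\
c_8&=\tfrac16[-101,186,-105,14]_z,\\
c_9&=\frac{[6,27,55]_\nu}{256\nu^3}-\frac4{15y}-\frac{16}{3(1+y)^2}-\frac{104}{3(1+y)}\\
&\quad+\tfrac1{13440}[256249,-649565,1927756,-1330020,311552,6768,25920]_z .
\end{aligned}\tag{24}
$$

For the linear polarization, $H=\mathcal F_H/(6z^2)$, they are

$$
\begin{aligned}
c_1&=\tfrac1{128}[261,384,-480]_z,\qquad c_2=\tfrac1{35}[321,-620,266]_z,\qquad c_3=-\tfrac25y^2[48,88,83]_y,\\
c_4&=\frac z{35840\nu^4}[-210,-4970,-18550,-53270,81665,31079,-19767,447,2703,-1723,-853,345]_\nu,\\
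c_5&=\frac{z^4}{280y^3}[-56,-70,70,29,104,172,-254,-345]_y,\\
c_6&=\frac z{26880\nu^3}[630,14910,55860,-269300,9801,-47313,-7256,8184,2559,-1035]_\nu,\\
c_7&=\frac z{140y^2}[112,-196,-193,-411,-2785,-4663,-152,1562,-690]_y,\\
c_8&=\tfrac13[-78,82,-30]_z,\\
c_9&=-\frac{3+74\nu}{256\nu^2}-\frac4{5y}+\tfrac1{26880}[14049,-1759380,3727184,-2696672,642648,238752,-99360]_z .
\end{aligned}\tag{25}
$$

Together with the unpolarized function $D$ of [9], these give the FF for each helicity:

$$
D_{0+}=\frac{D-\mathcal CT}3,\qquad D_{\pm+}=\frac{2D+\mathcal CT}6\pm\frac{\mathcal CG}2 .\tag{26}
$$

The calculation passes three checks that were not used in deriving it.

First, the helicity sum can be compared with [9]. Equation (13) reproduces the scale dependence $[(3-2z)z+2y\ln y]\ln(4m^2/\mu_\Lambda^2)$ and the endpoint behavior $2\ln y+\frac13$ of $d_1$. Equation (16) reproduces the coefficient $-(3+z)/8$ of $I_9$. Including the additional residue at $a=0$, present only in the helicity sum, it also gives the coefficients of all three dilogarithms in Eq. (14a) of [9].

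Second, conditions (iii) and (v) were used only to fix rational terms. The logarithms in (22) nevertheless cancel as required at $z\to0$, and they agree with (21) at $z\to1$.

Third, expanding (22) one order beyond condition (iii) gives

$$
G=o(z),\qquad T\simeq-\frac z{36},\qquad H\simeq-\frac{2z}9\qquad(z\to0).\tag{27}
$$

These slopes also follow directly from (12). In the region $a\sim b\sim x$, the highest powers of $\eta$ in Table I give $0$, $0$ and $-2z/9$. The region $b\sim1$ contributes only to $T$, through the $\ell/\bar\tau$ term of $t_3$. It gives $-\frac z{24}\int_0^\infty16b\,(1+2b)^{-4}db=-z/36$.

The alignment changes sign with $z$. Equation (24) gives $T(\frac12)\approx-0.140$ and $T(\frac34)\approx-0.214$, an excess of longitudinal $h_c$. At the endpoint $T(1)=\frac13$, a transverse excess that comes entirely from the soft term (14). Integrating (22) term by term, with $\int_0^1I_9\,dz/z=-\pi^4/16$ as the only integral of weight four, we find

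$$
\int_0^1T\,dz=\frac{118375}{504}+\frac{2680}9\ln2+\frac{6701}{756}\pi^2-\frac{103}7\pi^2\ln2-\frac{104371}{336}\zeta(3)-\frac{9\pi^4}{16}\approx-0.0902 .\tag{28}
$$

For illustration we adopt the inputs of [9]: $m_c=1.5$ GeV, $\alpha_s=0.26$ and $\langle\mathcal O_1^{h_c}({}^1P_1)\rangle=0.322$ GeV$^5$. Then $\mathcal C=3.66\times10^{-6}$, and the fragmentation probabilities $\mathcal P_j=\int_0^1D_{j+}\,dz$ satisfy

$$
2\mathcal P_0-\mathcal P_+-\mathcal P_-\approx3.3\times10^{-7}.
$$

With the total probability $4.50\times10^{-6}$ estimated in [9], the longitudinal fraction is about $0.36$. Only the total depends on the octet matrix element.

In summary, the leading-twist collinear spin structure of $g\to h_c$ is now known analytically at lowest order in $\alpha_s$ and $v$ in each channel. The formulas hold at a scale $\mu\sim2m$ and apply equally to the $h_b$. The function $T$ governs the photon angular distribution in $h_c\to\eta_c\gamma$. Since it is free of the octet matrix element, it offers a test of the color-singlet mechanism in $h_c$ production at large transverse momentum.
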